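\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\tp}{^{\mathrm T}}

\title{Painlev\'e type reductions of arbitrary order\\ for the non-Abelian Volterra lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For two non-Abelian Volterra lattices, we consider the stationary equations of arbitrary non-autonomous combinations of higher flows, scaling and higher master-symmetries. Every such equation admits explicit partial first integrals which lower its order to that of the scalar Painlev\'e type system. This yields non-Abelian dP$_1$ and dP$_{34}$ hierarchies and their multicomponent generalizations, with isomonodromic Lax pairs. For the five-point constraints with generic parameters, we find all rational reductions to second order. There are exactly three analogs of dP$_1$ for each lattice, four analogs of dP$_{34}$ for one lattice and three for the other.
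\medskip

\noindent Keywords: non-Abelian Volterra lattice, master-symmetry, partial first integral, discrete Painlev\'e hierarchy, isomonodromic deformation, classification.
\end{abstract}

\section{Introduction}

This paper deals with finite-dimensional reductions of the matrix lattices
\begin{align}
 u_{n,x}&=u_{n+1}u_n-u_nu_{n-1},\tag*{VL$^1$}\\
 u_{n,x}&=u\tp_{n+1}u_n-u_nu\tp_{n-1}.\tag*{VL$^2$}
\end{align}
Each of them commutes with the higher flows $\partial_{t_j}$ and with the flows $x\partial_{t_j}+\partial_{\tau_j}$, where $\partial_{\tau_1}$ is the scaling and $\partial_{\tau_2},\partial_{\tau_3},\dots$ are the master-symmetries. A pair of scalar polynomials $\kappa=\sum\kappa_j\lambda^j\ne0$, $\pi=\sum\pi_j\lambda^j$ with $\kappa(0)=0$ therefore defines a constraint
\begin{equation}\label{gen}
 u_{n,t}:=\sum_{j\ge1}\kappa_j(xu_{n,t_j}+u_{n,\tau_j})+\sum_{j\ge1}\pi_ju_{n,t_j}=0 .
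\end{equation}
Let $d=\deg\kappa$ and $m=\deg(x\kappa+\pi)\ge2$. For scalar $u_n$, first integrals bring (\ref{gen}) to a Painlev\'e type system of order $2m-2$ \cite{A24}. For $m=2$ there are two cases,
\begin{gather}
\label{c1} u_{n,t_2}+2(xu_{n,x}+u_n)=0,\\
\label{c2} xu_{n,t_2}+u_{n,\tau_2}-2\mu(xu_{n,x}+u_n)-\nu u_{n,x}=0,
\end{gather}
which lead to dP$_1$ \cite{FIK} and dP$_{34}$ \cite{AS}, respectively.

The matrix versions of (\ref{c1}) and (\ref{c2}) were studied by Adler \cite{A21}. He replaced the first integrals with partial ones and obtained, for given parameters, one analog of dP$_1$ and one of dP$_{34}$ for each lattice. The Toda lattice was treated similarly in \cite{AK}. Recently Bobrova \cite{B26} extended one of these equations to all $m$, namely the one for VL$^1$ and $d=1$. We know of no higher order results for VL$^2$, or for either lattice when $d\ge2$. Classification results exist for polynomial non-Abelian Painlev\'e ODEs \cite{BS22,BS23}, but they do not say how many reductions a given constraint has.

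Our first result is that \emph{every} constraint (\ref{gen}), for either lattice, has explicit reductions of order $2m-2$. The roots of $\kappa$ may have any multiplicities. Sections \ref{s:sub}--\ref{s:zcr} contain the preliminaries, including a rule which transfers constraints from VL$^1$ to VL$^2$. The case $d=1$ is settled in Section \ref{s:dP1}, where we obtain three dP$_1$ hierarchies for each lattice, all with an arbitrary matrix constant (Proposition \ref{p:dP1}). The case $d\ge2$ is settled in Section \ref{s:master} (Proposition \ref{p:main}). There the partial first integrals say that the Lax matrix, with entries in the matrix algebra, satisfies a part of the $2\times2$ Cayley--Hamilton identity modulo $\kappa$. Informally, all local exponents of the linear problem but one are made scalar, as in Kawakami's matrix Painlev\'e systems \cite{K}. Section \ref{s:dP34} specializes this to the dP$_{34}$ hierarchies. Already for $m=2$ it gives new equations, such as
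\[
 (z\tp_{n+1}+z_n)(z_n-n+\nu)(z_n+z\tp_{n-1})=4x\bigl(\mu z_n^2+2(-1)^n\varepsilon z_n+\delta\bigr),
\]
which appears in \cite{A21} only for $\mu=0$.

Our second result is that for $m=2$ and generic parameters there are \emph{no other} rational reductions of second order (Proposition \ref{p:class} in Section \ref{s:class}). No bound on their degree is assumed. We do not prove completeness for $m>2$ or for special parameters, including $\mu=0$. As in \cite{A21}, each reduction describes a subclass of solutions of (\ref{gen}).
\smallskip

{\em Notations.} The field variables are complex $N\times N$ matrices, and no formula depends on $N$. Scalars are identified with multiples of the unit matrix. The order of a system is the number of its matrix initial data. Solutions are local in $x$, and all $u_n$ are assumed invertible. The symbol $O(\lambda^k)$ refers to $\lambda\to\infty$, and $\rho=\kappa/\lambda$.

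\section{Substitution between the lattices}\label{s:sub}

For a solution of VL$^2$, put $v_{2k}=u_{2k}$ and $v_{2k+1}=u\tp_{2k+1}$. The lattice becomes
\begin{equation}\label{v}
 v_{n,x}=v_{n+1}v_n-v_nv_{n-1}\quad(n\text{ even}),\qquad
 v_{n,x}=v_nv_{n+1}-v_{n-1}v_n\quad(n\text{ odd}).
\end{equation}
From now on $u_n$ denotes a solution of VL$^1$, except in formulas with transposition. The equations
\begin{equation}\label{g}
 g_{2k+1}=g_{2k},\quad g_{2k+2}=u_{2k+1}g_{2k},\quad g_{2k,x}=u_{2k}g_{2k},\qquad v_n=g_n^{-1}u_ng_n
\end{equation}
are compatible and turn VL$^1$ into (\ref{v}). Conversely, $g_n$ is recovered from $g_{2k+2}=g_{2k}v_{2k+1}$ and $g_{2k,x}=g_{2k}v_{2k}$. This is the chain of substitutions from \cite{A21} with zero parameter, written as a conjugation. Note that $g_n^{-1}u_{n-1}g_n=v_{n-1}$ for all $n$, while $g_n^{-1}u_{n+1}g_n$ equals $v_{n+1}$ for even $n$ and $v_nv_{n+1}v_n^{-1}$ for odd $n$.

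All symmetries of VL$^1$ used below have the form
\begin{equation}\label{F}
 u_{n,t}=F_{n+1}u_n-u_nF_{n-1},\qquad F_{n,x}=[u_n,F_n]+u_{n,t}.
\end{equation}
These relations make the rule $g_{2k,t}=F_{2k}g_{2k}$ compatible with (\ref{g}). The corresponding symmetry of VL$^2$ is
\begin{equation}\label{vt}
 v_{n,t}=g_n^{-1}\bigl(u_{n,t}+[u_n,F_{2k}]\bigr)g_n,\qquad n=2k,\ 2k+1 .
\end{equation}
Because of the commutator, stationary solutions need not go to stationary ones. The exact relation is as follows.

\begin{proposition}\label{p:transfer}
Let $b$ be a constant matrix. The equations $v_{n,t}+[b,v_n]=0$ hold for all $n$ if and only if there is a constant matrix $a$ such that, for all $n$ and $k$,
\[
 u_{n,t}+[a,u_n]=0,\qquad F_{2k}+a=g_{2k}bg_{2k}^{-1}.
\]
\end{proposition}
\begin{proof}
Put $a_k=g_{2k}bg_{2k}^{-1}-F_{2k}$. By (\ref{vt}), the constraint for $v_n$ means that $u_{n,t}+[a_k,u_n]=0$ for $n=2k,2k+1$. If this holds, then (\ref{g}) and (\ref{F}) give $a_{k+1}u-ua_k=-u_t=[a_k,u]$ for $u=u_{2k+1}$, so that $a_{k+1}=a_k$. They also give $a_{k,x}=[u_{2k},a_k]-u_{2k,t}=0$. The converse is immediate.
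\end{proof}

\section{Symmetries}\label{s:sym}

We recall the standard description of the higher flows, see e.g.\ \cite{CW}. Let $\Lambda$ be the infinite matrix whose nonzero entries are $\Lambda_{n-1,n}=1$ and $\Lambda_{n,n-1}=u_n$. Define the polynomials
\[
 f^{(j)}_n=(\Lambda^{2j-1})_{n,n-1},\qquad r^{(j)}_n=(\Lambda^{2j-1})_{n-1,n},\qquad h^{(j)}_n=(\Lambda^{2j})_{n-1,n-1}.
\]
For example, $f^{(2)}_n=u_{n+1}u_n+u_n^2+u_nu_{n-1}$ and $r^{(2)}_n=u_{n+1}+u_n+u_{n-1}$. The relation $\Lambda\Lambda^k=\Lambda^k\Lambda$ yields
\begin{equation}\label{hfr}
 h^{(j)}_n=r^{(j)}_nu_n+f^{(j)}_{n-1}=f^{(j)}_n+u_{n-1}r^{(j)}_{n-1},\qquad
 f^{(j+1)}_{n+1}-f^{(j+1)}_n=h^{(j)}_{n+2}u_{n+1}-u_nh^{(j)}_n ,
\end{equation}
and three equivalent forms of the $j$-th flow:
\begin{equation}\label{tj}
 u_{n,t_j}=(\Lambda^{2j})_{n+1,n-1}-(\Lambda^{2j})_{n,n-2}
 =h^{(j)}_{n+1}u_n-u_nh^{(j)}_n=f^{(j)}_{n+1}u_n-u_nf^{(j)}_{n-1}.
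\end{equation}
The lattice itself implies $(\Lambda^k)_x=[(\Lambda^2)_+,\Lambda^k]$, where $+$ denotes the upper triangular part including the diagonal. Hence
\begin{equation}\label{fhx}
 f^{(j)}_{n,x}=[u_n,f^{(j)}_n]+u_{n,t_j},\qquad
 h^{(j)}_{n,x}=[u_n+u_{n-1},h^{(j)}_n]+u_{n,t_j}+u_{n-1,t_j}.
\end{equation}
Thus $\partial_{t_j}$ has the form (\ref{F}) with $F_n=f^{(j)}_n$. The scaling corresponds to $F_n=n/2$. The master-symmetry $\partial_{\tau_2}$ corresponds to $F_n=(n-\frac12)u_n+s_n$, where $s_n-s_{n-1}=u_n$ and $s_{n,x}=u_{n+1}u_n$. For $\partial_{t_2}$, $\partial_{\tau_1}$ and $\partial_{\tau_2}$, formula (\ref{vt}) gives exactly the symmetries of VL$^2$ from \cite{A21}.

For VL$^2$, the role of $\Lambda$ is played by $\tilde\Lambda_{ij}=g_{i+1}^{-1}\Lambda_{ij}g_{j+1}$. The pair $(\tilde\Lambda_{n-1,n},\tilde\Lambda_{n,n-1})$ equals $(1,v_n)$ for even $n$ and $(v_n,1)$ for odd $n$. Let $\tilde f^{(j)}_n$ be the entry of $\tilde\Lambda^{2j-1}$ at the place occupied by $v_n$ in $\tilde\Lambda$, and let $\tilde r^{(j)}_n$ be the entry at the symmetric place. These are polynomials in the variables $v$. Omitting $j$, we have
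\begin{equation}\label{tilde}
 \bigl(g_n^{-1}f_ng_n,\ g_n^{-1}r_nu_ng_n\bigr)=
 \begin{cases}(\tilde f_n,\ \tilde r_nv_n),& n\text{ even},\\ (v_n\tilde r_n,\ \tilde f_n),& n\text{ odd}.\end{cases}
\end{equation}

\section{Zero curvature representations}\label{s:zcr}

Following \cite{A21}, we write the flows of VL$^1$ as
\begin{equation}\label{zcr}
 L_{n,t}+\kappa L_{n,\lambda}=V_{n+1}L_n-L_nV_n,\qquad U_{n,t}+\kappa U_{n,\lambda}=V_{n,x}+[V_n,U_n],
\end{equation}
where
\[
 L_n=\begin{pmatrix}\lambda&\lambda u_n\\-1&0\end{pmatrix},\quad
 U_n=\begin{pmatrix}\lambda+u_n&\lambda u_n\\-1&u_{n-1}\end{pmatrix},\quad
 V_n=\begin{pmatrix}A_n&-\lambda B_n\\C_n&D_n\end{pmatrix}.
\]
The lattice is $L_{n,x}=U_{n+1}L_n-L_nU_n$. The first equation (\ref{zcr}) amounts to $B_n=C_{n+1}u_n$, $D_n=\lambda C_n+A_{n-1}$ and
\begin{equation}\label{AC}
\begin{gathered}
 A_{n+1}-A_n+C_{n+2}u_{n+1}-u_nC_n=\rho,\\
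 u_{n,t}+\rho u_n=A_{n+1}u_n-u_nA_{n-1}+\lambda(C_{n+1}u_n-u_nC_n).
\end{gathered}
\end{equation}
If $A_n$ and $C_n$ are polynomials in $\lambda$, then setting $\lambda=0$ gives (\ref{F}) with $F_n=A_n(0)-\rho(0)n/2$.

Let $R_n$ be the matrix $V_n$ built from the series
\begin{equation}\label{series}
 A_n=1+\sum_{j\ge1}f^{(j)}_n\lambda^{-j},\qquad C_n=-\sum_{j\ge0}h^{(j)}_n\lambda^{-j-1}.
\end{equation}
Identities (\ref{hfr})--(\ref{fhx}) mean that
\[
 R_{n+1}L_n=L_nR_n,\quad R_{n,x}=[U_n,R_n],\quad R_n=\Pi_n+O(\lambda^{-1}),\qquad
 \Pi_n:=U_{n,\lambda}=\begin{pmatrix}1&u_n\\0&0\end{pmatrix}.
\]
Moreover, $R_n^2=R_n$. Indeed, $R_n^2-R_n$ gives a solution of the homogeneous stationary system (\ref{AC}) whose coefficients are polynomials in $u$ without constant term. A leading coefficient $c_n$ of a nonzero solution satisfies $c_{n+1}=c_n$ or $c_{n+1}u_n=u_nc_n$, which is impossible for such a polynomial.

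For $d=1$, the matrix $V_n$ of the flow (\ref{gen}) is obtained by multiplying (\ref{series}) by $x\kappa+\pi$, taking the polynomial parts and adding $n\rho$ to $A_n$. For $d\ge2$, the flow is defined by (\ref{zcr}) with a polynomial matrix such that
\begin{equation}\label{VR}
 V_n=T_nR_n+O(\lambda^{d-2}),\qquad T_n=x\kappa+\pi+n\rho .
\end{equation}
The coefficients not fixed by (\ref{VR}) are the nonlocal variables of the master-symmetries. They are found from (\ref{AC}) by summation and are counted among the unknowns of the constraint. In this normalization $\partial_{\tau_2}$ differs from that of Section \ref{s:sym} by a multiple of $\partial_x$, so that (\ref{c2}) corresponds to
\begin{equation}\label{c2data}
 \kappa=\lambda^2-2\mu\lambda,\qquad \pi=(\tfrac12-\nu)\lambda+\pi_0 .
\end{equation}

The constraint $u_{n,t}=0$ turns (\ref{zcr}) into the isomonodromic Lax equations
\begin{equation}\label{lax}
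 V_{n+1}=L_nV_nL_n^{-1}+\diag(\rho,0),\qquad V_{n,x}=[U_n,V_n]+\kappa\Pi_n .
\end{equation}
For VL$^2$ one uses $g_n^{-1}V_ng_n$, $g_{n+1}^{-1}L_ng_n$ and $g_n^{-1}(U_ng_n-g_{n,x})$ instead. This means writing $v$ for $u$, multiplying $L_n$ on the left by $v_n^{-1}$ for odd $n$, and subtracting $v_{2k}$ from $U_{2k}$ and $U_{2k+1}$. All reductions below inherit these Lax pairs.

\section{Non-Abelian analogs of the dP$_1$ hierarchy}\label{s:dP1}

Let $d=1$. We normalize $\kappa=2\lambda$, write $2x\lambda+\pi=\sum_{j=1}^mS_j\lambda^j$ and put $f_n=\sum S_jf^{(j)}_n$, and likewise for $r_n,h_n,\tilde f_n,\tilde r_n$. It costs nothing to include the conjugation symmetry, which was left aside in \cite{A21}. So we consider
\begin{equation}\label{E}
 E_n:=\sum S_ju_{n,t_j}+2u_n+[a,u_n]=0
\end{equation}
for VL$^1$, and the same equation with $v_n,b$ in place of $u_n,a$ for VL$^2$. Choose $\nu,\varepsilon\in\mathbb C$ and set
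\[
 \gamma_n=n-\nu+(-1)^n\varepsilon,\qquad F_n=f_n+\gamma_n+a,\qquad H_n=h_n+\gamma_n+\gamma_{n-1}+a .
\]
Then (\ref{hfr})--(\ref{fhx}) give
\begin{gather}
\label{EFH} E_n=F_{n+1}u_n-u_nF_{n-1}=H_{n+1}u_n-u_nH_n,\\
\label{FHx} F_{n,x}=[u_n,F_n]+E_n,\qquad H_{n,x}=[u_n+u_{n-1},H_n]+E_n+E_{n-1},\\
\label{HF} H_n-F_{n-1}=r_nu_n+\gamma_n,\qquad H_{n+1}-F_{n+1}=u_nr_n+\gamma_n .
\end{gather}
Thus there are three partial first integrals: $F_{2k}$, $F_{2k+1}$ and $H_n$. The equations of \cite{A21,B26} for VL$^1$ use only the first two. In general we need equations of two types:
\[
\begin{array}{lll}
 \text{for VL}^1:&\text{(A)}\ \ f_n+\gamma_n+a=0,&\text{(B)}\ \ r_n+\gamma_nu_n^{-1}=0;\\[3pt]
 \text{for VL}^2:&\text{(A)}\ \ \tilde f_n+\gamma_n-(-1)^nb=0,\quad&\text{(B)}\ \ \tilde r_n+\gamma_nv_n^{-1}=0.
\end{array}
\]
We write AB for the system which consists of (A) for even $n$ and (B) for odd $n$, and similarly for the other combinations.

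\begin{proposition}\label{p:dP1}
Take either lattice, any $m\ge2$, any $\nu,\varepsilon$ and any constant matrix $a$ or $b$. Each of the systems {\rm AA}, {\rm AB}, {\rm BA} has order $2m-2$, implies the constraint (\ref{E}) and is consistent with the lattice.
\end{proposition}
\begin{proof}
Both (A) and (B) involve the sites $n-m+1,\dots,n+m-1$. Each extreme variable occurs once, in a single monomial, so the equations can be solved for it. This gives the order.

For VL$^1$, relations (\ref{HF}) show that AA, AB and BA are equivalent, respectively, to
\[
 F_{2k}=F_{2k+1}=0,\qquad F_{2k}=H_n=0,\qquad F_{2k+1}=H_n=0 .
\]
Each pair implies $E_n=0$ by (\ref{EFH}). The equations $E_n=0$ persist in $x$, being stationary equations of a symmetry. Then $F_n$ and $H_n$ evolve by conjugation, according to (\ref{FHx}), and their vanishing persists as well.

For VL$^2$, apply (\ref{g}), (\ref{tilde}) and (\ref{HF}). The three systems become $F_{2k}=g_{2k}bg_{2k}^{-1}$ together with, respectively,
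\[
 a=H_n=0,\qquad a=F_{2k+1}=0,\qquad F_{2k+1}=H_n=0 .
\]
In the last case (\ref{HF}) shows that $h_n+\gamma_n+\gamma_{n-1}$ is independent of $n$, and this defines $-a$. Again $E_n=0$ by (\ref{EFH}). The relations persist in $x$, since $g_{2k}bg_{2k}^{-1}$ obeys the same linear equation as $F_{2k}$. Proposition \ref{p:transfer} completes the proof.
\end{proof}

For the constraint (\ref{c1}) and VL$^1$, the two types are
\[
 u_{n+1}u_n+u_n^2+u_nu_{n-1}+2xu_n+\gamma_n=0,\qquad u_{n+1}+u_n+u_{n-1}+2x+\gamma_nu_n^{-1}=0 .
\]
For VL$^2$ one replaces $u_{n\pm1}$ with $u\tp_{n\pm1}$. The systems AA are the equations dP$_1^1$ and dP$_1^2$ of \cite{A21}. The proof shows that the substitution (\ref{g}) sends dP$_1^1$ to the system AB for VL$^2$, and not to dP$_1^2$.

\begin{remark}
For VL$^1$, the system BB implies that $f_n+\gamma_n$ is independent of $n$. If we denote it by $-a$, then $F_n=H_n=0$. Hence BB is also consistent with the lattice and has the Lax pair (\ref{lax}), with $a$ added to $A_n$. Now, however, $a$ is a matrix first integral rather than a parameter. For $m=2$ this is the matrix dP$_1$ equation of \cite{CM}. The construction of a hierarchy starting from it is posed as a problem in \cite{B26}.
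\end{remark}

\section{Reductions related with master-symmetries}\label{s:master}

Let $d\ge2$, and let $\ell\ne0$ be the leading coefficient of $x\kappa+\pi$. The coefficients $\pi_0,\dots,\pi_{d-2}$ do not affect (\ref{VR}), and we regard them as integration constants. Further, choose scalars $\theta_n$ and scalar polynomials $\Delta_n$ of degree less than $d$, independent of $x$, such that
\[
 \theta_n+\theta_{n-1}=T_n(0),\qquad \theta_n\theta_{n-1}=\Delta_n(0),\qquad \Delta_{n+1}=\Delta_n+\theta_n\rho .
\]
These relations are compatible and leave $d$ more constants. For $N=1$ the $2d-1$ constants are the values of first integrals:
\begin{equation}\label{scal}
 \tr V_n=T_n,\qquad \det V_n\equiv\Delta_n \pmod\kappa,\qquad A_n(0)=\theta_n .
\end{equation}
In the matrix case we replace the trace and determinant with
\[
 X_n=V_n^2-T_nV_n+\Delta_n .
\]
We drop the index $n$ where possible. The first column of $X$ is
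\[
 X_{11}=A^2-TA+\Delta-\lambda BC,\qquad X_{21}=CA+DC-TC,
\]
and it determines the second one, because $[X,V]=0$:
\begin{equation}\label{col}
 X_{12}C=[A,X_{11}]-\lambda BX_{21},\qquad X_{22}C=CX_{11}+DX_{21}-X_{21}A .
\end{equation}
Equations (\ref{lax}) imply
\begin{gather}
\label{Xn} X_{n+1}=L_nX_nL_n^{-1}+\rho\diag(A_{n+1}-T_{n+1}+\theta_n,\ \theta_n-D_{n+1}),\\
\label{Xx} X_x=[U,X]+\kappa(\Pi V+V\Pi-V-T\Pi).
\end{gather}
We first describe the initial data of the constraint in algebraic terms.

\begin{proposition}\label{p:phase}
On any solution of the constraint,
\begin{equation}\label{M}
 V_n=\ell\lambda^m\Pi_n+O(\lambda^{m-1}),\qquad C_n=-\ell\lambda^{m-1}+O(\lambda^{m-2}),\qquad X_n=O(\lambda^{m+d-2}).
\end{equation}
Conversely, polynomials $A,B,C,D$ which satisfy (\ref{M}) for one value of $n$ and $x$ determine a unique solution of the lattice and the constraint, provided that the resulting $u_k$ are invertible.
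\end{proposition}
\begin{proof}
The first claim follows from (\ref{VR}) and $R^2=R$. For the converse, read $u_n$ from the leading term of $V_n$ and write the first equation (\ref{lax}) as
\begin{equation}\label{step}
\begin{aligned}
 C_{n+1}&=B_nu_n^{-1},& A_{n+1}&=u_nD_nu_n^{-1}-\lambda C_{n+1}+\rho,\\
 D_{n+1}&=A_n+\lambda C_{n+1},\quad& B_{n+1}&=A_n-A_{n+1}+u_nC_n+\rho .
\end{aligned}
\end{equation}
This map preserves the first two conditions (\ref{M}). It is invertible, since the coefficient of $\lambda^{m-1}$ in the last formula recovers $u_n$ from $V_{n+1}$. The leading coefficient of $X$ commutes with $\Pi$; in particular, it is upper triangular. Also $L=\lambda\Pi+O(1)$ and $L^{-1}=O(1)$, while $\Pi L^{-1}$ and the first column of $L^{-1}$ are $O(\lambda^{-1})$. Hence (\ref{Xn}) preserves the third condition in both directions.

Next consider the second equation (\ref{lax}), with an unknown matrix $p$ in place of $u_{n-1}$ and with $u=u_n$:
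\begin{equation}\label{Vx}
\begin{aligned}
 A_x&=[u,A]+\lambda(uC-B+\rho),\quad& B_x&=(\lambda+u)B-Bp+Au-uD-\rho u,\\
 C_x&=pC-C(\lambda+u)+D-A,& D_x&=[p,D]+\lambda(B-Cu).
\end{aligned}
\end{equation}
It preserves the first two conditions (\ref{M}) for exactly one $p$, which is found from the coefficient of $\lambda^{m-1}$ in $C_x$. The term $[U,X]$ in (\ref{Xx}) does not raise the degree of $X$, and the factor of $\kappa$ there equals
\[
 T^{-1}\bigl(X-\Delta-(V-T\Pi)^2\bigr)=T^{-1}X+O(\lambda^{m-2}).
\]
Together with $[X,V]=0$, this gives a linear homogeneous system for the coefficients of $X$ above degree $m+d-2$. So the third condition is preserved too.

Define $u'$ by $u_x=u'u-up$. Then $(L_x+LU)L^{-1}$ is the matrix $U$ with $(p,u)$ replaced by $(u,u')$, and $V_{n+1}$ satisfies the second equation (\ref{lax}) with this matrix. Comparing the leading terms, we find that $u'=u_{n+1}$ and that the value of $p$ at the site $n+1$ is $u_n$. Thus the shift commutes with the flow, and VL$^1$ holds.

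It remains to check (\ref{VR}). Suppose that $Z=V-TR$ has the leading term $Z_k\lambda^k$ with $d-1\le k<m$. From $Z_x=[U,Z]+\kappa(\Pi-R)$ we get $[\Pi,Z_k]=0$. The coefficient of $\lambda^{m+k}$ in $X$ is then $\ell(2\Pi-1)Z_k$. It must vanish, and $(2\Pi-1)^2=1$, so $Z_k=0$.
\end{proof}

Now fix a root $\zeta$ of $\kappa$. If $\zeta\ne0$, let $\vartheta$ be either root of $\vartheta^2-T_n(\zeta)\vartheta+\Delta_n(\zeta)=0$; this equation is independent of $n$ and $x$. If $\zeta=0$, let $\vartheta=\theta_n$. We assume that the $C_n$ are invertible at the roots of $\kappa$, put
\[
 \kappa_\zeta=\kappa/(\lambda-\zeta),\qquad w=(\vartheta-A(\zeta))\,C(\zeta)^{-1},
\]
and impose the equations
\begin{equation}\label{red}
 A(0)=\theta_n,\qquad X_{21}\equiv0\pmod{\kappa_\zeta},\qquad X_{11}+wX_{21}\equiv0\pmod\kappa .
\end{equation}
To solve them, let $\phi$ be a scalar polynomial of degree $d-1$ and let $Y(\lambda)$ be a rational matrix regular at its roots. Denote by $\{Y\}_\phi$ the unique polynomial which is congruent to $Y$ modulo $\phi$ and equals $Y+O(\lambda^{d-2})$.

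\begin{proposition}\label{p:main}
Let $m\ge d\ge2$, and let $\zeta$ be a root of $\kappa$ of any multiplicity.

{\rm(i)} The general solution of (\ref{M}), (\ref{red}) is given by arbitrary polynomials $A=\ell\lambda^m+\dots+\theta_n$ and $C=-\ell\lambda^{m-1}+\cdots$, with
\begin{equation}\label{DB}
 D=T-\{CAC^{-1}\}_{\kappa_\zeta},\qquad B=\bigl\{\lambda^{-1}(A^2-TA+\Delta+wX_{21})C^{-1}\bigr\}_\rho .
\end{equation}

{\rm(ii)} Equations (\ref{red}) are preserved by the $x$-evolution. They are preserved by the shifts $n\to n\pm1$ if $\zeta\ne0$, and by the shifts $n\to n\pm2$ if $\zeta=0$.

Consequently, (\ref{step}), (\ref{Vx}) and (\ref{DB}) define a reduction of order $2m-2$ of the constraint (\ref{gen}) for VL$^1$. If (\ref{red}) holds at the even sites, then (\ref{g}) turns it into a reduction of the same order for VL$^2$. For $N=1$, equations (\ref{red}) coincide with (\ref{scal}).
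\end{proposition}
\begin{proof}
(i) The leading coefficient of $X$ is upper triangular, so (\ref{M}) implies
\begin{equation}\label{deg}
 X_{21}=O(\lambda^{m+d-3}),\qquad X_{11}=O(\lambda^{m+d-2}).
\end{equation}
The polynomial $A^2-TA+\Delta+wX_{21}$ vanishes at $\lambda=0$, because either $w=0$ or $\lambda$ divides $\kappa_\zeta$. Multiplying by $C^{-1}$ on the right, we see that (\ref{deg}) and the congruences (\ref{red}) together are equivalent to (\ref{DB}). Conversely, (\ref{DB}) gives $\deg B,\deg D<m$. Then (\ref{col}) and (\ref{deg}) give the required bound on the second column of $X$, since the leading coefficient of $A$ is scalar.

(ii) Let $\xi=(1,w)$. We claim that the congruences (\ref{red}) are equivalent to
\begin{equation}\label{inv}
 X=\kappa_\zeta W\ \text{ with polynomial }W,\qquad \xi V(\zeta)=\vartheta\xi,\qquad \xi W(\zeta)=0 .
\end{equation}
Clearly, (\ref{inv}) implies them. In the other direction, the divisibility of $X$ follows from (\ref{col}). By the definition of $w$, we have $\xi V(\zeta)=\vartheta\xi+(0,G)$ for some $G$. The first entry of $\xi X(\zeta)$ is then $GC(\zeta)$, whence $G=0$. Finally, the row $\xi W(\zeta)$ has the form $(0,G')$ and is annihilated by $V(\zeta)-\vartheta$. Hence $G'C(\zeta)=0$, and the claim is proved. Note also that any $N\times2N$ matrix of rank $N$ annihilated by $V(\zeta)-\vartheta$ equals $\xi$ up to an invertible left factor.

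By (\ref{lax}) and (\ref{Xx}), $V$ and $X$ evolve in $x$ by one and the same conjugation modulo $\kappa$. Also $A(0)_x=[u_n,A(0)]$. So the $x$-evolution preserves (\ref{red}).

For the shift, we use the following consequence of (\ref{step}). Conjugation by $L_n$ is an automorphism of the algebra of matrices $Y(\lambda)$ which are regular and lower triangular at $\lambda=0$. On their diagonal entries at $\lambda=0$ it acts by
\begin{equation}\label{swap}
 (Y_{11},Y_{22})\mapsto(u_nY_{22}u_n^{-1},\,Y_{11}).
\end{equation}

Let $\zeta\ne0$. Then $X_{21}(0)=0$ gives $D_n(0)=\theta_{n-1}$, so $A_{n+1}(0)=\theta_{n+1}$ and $D_{n+1}(0)=\theta_n$. Therefore the last term of (\ref{Xn}) is divisible by $\kappa$. The matrix $Y=X_n/\kappa$ is regular at $0$ and commutes with $V_n$, which gives $Y_{12}(0)C_n(0)=0$. Hence $X_{n+1}/\kappa$ is regular at $0$. At the other roots of $\kappa$ the matrix $L_n$ is invertible, and (\ref{inv}) passes to $n+1$ with the row $\xi L_n(\zeta)^{-1}$.

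Let $\zeta=0$. Then $\xi=(1,0)$, and (\ref{inv}) says that $W_n=X_n/\rho$ is a polynomial, lower triangular at $0$, with $(W_n)_{11}(0)=0$. By (\ref{Xn}), $W_{n+1}$ and $W_{n+2}$ are also polynomial and lower triangular at $0$. From (\ref{step}) we have $D_{n+1}(0)=\theta_n$ and $A_{n+2}(0)=\theta_{n+2}$. Then (\ref{Xn}) and (\ref{swap}) give $(W_{n+1})_{22}(0)=0$ and $(W_{n+2})_{11}(0)=0$. In both cases, the backward shift follows by solving the same formulas for $X_n$.

The polynomials $A$ and $C$ have $m-1$ free coefficients each, so the order is $2m-2$ by Proposition \ref{p:phase}. If all $A_{2k}(0)$ are scalar, then so are the $F_{2k}$ in (\ref{vt}), and $v_{n,t}=0$. Equations (\ref{red}) are invariant under conjugation by $g_n$. Finally, for $N=1$ we have $X=(\tr V-T)V+\Delta-\det V$ with $\deg(\tr V-T)\le d-2$, which gives (\ref{scal}).
\end{proof}

For generic constants, the invertibility assumptions hold on generic scalar solutions, viewed as multiples of the unit matrix. Hence they hold for generic $A$ and $C$ of any size. Each distinct root of $\kappa$ thus gives two reductions of VL$^1$: we choose $\vartheta$ if $\zeta\ne0$, and the parity of $n$ if $\zeta=0$.

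\section{Non-Abelian analogs of the dP$_{34}$ hierarchy}\label{s:dP34}

Let $\kappa=\lambda(\lambda-2\mu)$, with $m$ arbitrary. By (\ref{VR}), the only nonlocal coefficients of $V_n$ are $A_n(0)$ and $D_n(0)$. The free coefficients of $A_n,C_n$ are related with $u_{n-m+1},\dots,u_{n+m-2}$ by a triangular birational change. The reductions are therefore local $(2m-1)$-point equations. In the next two formulas, all polynomials are evaluated at $\lambda=2\mu$.

For $\zeta=2\mu\ne0$, we have $A_n(0)=\theta_n$ and $D_n(0)=\theta_{n-1}$, and (\ref{inv}) gives
\begin{equation}\label{h1}
 2\mu B_n+(A_n-\vartheta)C_n^{-1}(D_n-\vartheta)=0 .
\end{equation}
For $\zeta=0$, with (\ref{red}) imposed at the even sites, the conditions on $W_{11}$ and $W_{22}$ from the proof give
\begin{equation}\label{h2}
\begin{aligned}
 B_nC_n&=\lambda^{-1}(A_n^2-T_nA_n+\Delta_n),& A_n(0)&=\theta_n,& &n\text{ even},\\
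 C_nB_n&=\lambda^{-1}(D_n^2-T_nD_n+\Delta_n),\quad& D_n(0)&=\theta_{n-1},\quad& &n\text{ odd}.
\end{aligned}
\end{equation}
The right-hand sides are polynomials in $\lambda$, so $\mu=0$ is allowed.

Let us write out the first members, which correspond to (\ref{c2data}). Put $z_n=2xu_n+n-\nu$ and define $\varepsilon$ by $\theta_n-\theta_{n-1}=2(-1)^n\varepsilon-\mu$. Then
\begin{equation}\label{V2}
\begin{aligned}
 A_n&=x\kappa+\lambda(xu_n+n-\nu+\tfrac12)+A_n(0),\quad& B_n&=C_{n+1}u_n,\\
 C_n&=-x\rho-\tfrac12(z_n+z_{n-1}),& D_n&=-\lambda xu_n+D_n(0).
\end{aligned}
\end{equation}
Both right-hand sides of (\ref{h2}) equal $\frac12(\mu z_n^2+2(-1)^n\varepsilon z_n+\delta)$, where
\[
 \delta=2\Delta_{n,\lambda}-(n-\nu)\theta_n-(n-\nu+1)\bigl(\theta_{n-1}+\mu(n-\nu)\bigr)
\]
is independent of $n$. For $\mu\ne0$, write
\[
 \varepsilon=\mu\sigma,\qquad \delta=\mu(\sigma^2-\omega^2),\qquad \vartheta_\pm=\tfrac12T_n(2\mu)\mp\mu\omega .
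\]
Equation (\ref{h1}) becomes
\begin{equation}\label{old}
 (z_{n+1}+z_n)(z_n-n+\nu)=4\mu x\,(z_n+(-1)^n\sigma\pm\omega)(z_n+z_{n-1})^{-1}(z_n+(-1)^n\sigma\mp\omega).
\end{equation}
This is the equation dP$_{34}^1$ of \cite{A21}, and (\ref{g}) turns it into dP$_{34}^2$. Equations (\ref{h2}) and their image under (\ref{g}) give the following special case of Proposition \ref{p:main}.

\begin{proposition}\label{p:new}
For any $\mu$, the constraint (\ref{c2}) for VL$^1$ admits the reduction
\begin{equation}\label{new1}
\begin{aligned}
 (z_{n+1}+z_n)(z_n-n+\nu)(z_n+z_{n-1})&=4x(\mu z_n^2+2(-1)^n\varepsilon z_n+\delta),\quad& &n\text{ even},\\
 (z_n+z_{n-1})(z_{n+1}+z_n)(z_n-n+\nu)&=4x(\mu z_n^2+2(-1)^n\varepsilon z_n+\delta),& &n\text{ odd},
\end{aligned}
\end{equation}
as well as the one with the two left-hand sides interchanged. For VL$^2$ it admits the reduction
\begin{equation}\label{new2}
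 (z\tp_{n+1}+z_n)(z_n-n+\nu)(z_n+z\tp_{n-1})=4x(\mu z_n^2+2(-1)^n\varepsilon z_n+\delta).
\end{equation}
\end{proposition}

For $\mu=0$ these are the equations d$\widetilde{\rm P}_{34}^{1,2}$ of \cite{A21}, which thus belong to families covering both the P$_5$ and the P$_3$ cases. Under (\ref{new1}) with even $n$, the variables $q=z_n$ and $p=z_n+z_{n+1}$ satisfy
\begin{equation}\label{P5}
\begin{aligned}
 2xq_x&=p(q-n+\nu)-4xp^{-1}(\mu q^2+2\varepsilon q+\delta),\\
 2xp_x&=pq+qp+p-p^2+4\mu x(p-q-p^{-1}qp)-8\varepsilon x .
\end{aligned}
\end{equation}
Under (\ref{new2}), with $p=z_n+z\tp_{n+1}$, the sum $pq+qp$ is replaced by $2pq$.

\begin{remark}
Conjugation $(p,q)\mapsto(g^{-1}pg,g^{-1}qg)$ with $2xg_x=qg$ adds $[p,q]$ to the second equation (\ref{P5}). It therefore relates the two systems just described, and also the two versions of P$_5$ and of P$_3$ in \cite{A21}. Likewise, $y\mapsto g^{-1}yg$ with $g_x=2yg$ adds $-2[y,y_x]$ to $y_{xx}$. This is a transformation from P$_4^1$ to P$_4^2$, which was asked for in \cite{A21}. Conjugations of this kind are familiar for matrix Painlev\'e systems \cite{BS22H}.
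\end{remark}

\section{Completeness of the list for the five-point constraints}\label{s:class}

Under (\ref{c1}) or (\ref{c2}), VL$^1$ becomes a system of ODEs for $u_{-2},u_{-1},u_0,u_1$, supplemented by $s_0$ in the case (\ref{c2}). For VL$^2$ the variables are $v_{-2},\dots,v_1$, and $u$ should be read as $v$ in the following definitions.

Call an expression \emph{admissible} if it is built from $u_{-1},u_0$ and rational functions of $x$ by sums, products and inversion of expressions which do not vanish identically for $N=1$. By a \emph{rational second order reduction} we mean relations which give the remaining variables as admissible expressions and have two properties:
\begin{itemize}
\item they are preserved by the system of ODEs for every $N$;
\item for $N=1$ they define the scalar dP$_1$ (that is, $f_n+\gamma_n=0$) or dP$_{34}$ (that is, (\ref{scal})), with given constants.
\end{itemize}
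Invariance under the shift of $n$ is not required.

We need one known fact about the scalar equations. In the case (\ref{c1}), the variables $Q=u_0$, $P=-u_{-1}$ satisfy the Hamiltonian form of P$_4$,
\[
 Q_x=2PQ-Q^2-2xQ-\gamma_0,\qquad P_x=2PQ-P^2+2xP-\gamma_{-1}.
\]
In the case (\ref{c2}) with $\mu\ne0$, the variables $P=\frac12(z_0+z_{-1})$, $Q=(z_0+\sigma+\omega)/(2P)$ satisfy the Hamiltonian form of P$_5$, with the time $\eta=-2\mu x$ and
\[
 \eta\mathcal H=Q(Q-1)P(P+\eta)-(\tfrac12+\sigma+\omega)QP+\tfrac12(\sigma+\omega-\nu)P-\omega\eta Q .
\]
Umemura and Watanabe \cite{UW} for P$_4$, and Watanabe \cite{W} for P$_5$, proved the following (see also \cite{NP}). If the parameters lie outside a countable union of hyperplanes, the mirrors of the affine Weyl group, then:
\begin{itemize}
\item[(J)] for any differential field $K\supset\mathbb C(x)$, no polynomial in $K[P,Q]\setminus K$ divides its total derivative along the system.
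\end{itemize}
We call such parameters \emph{generic}. In the case (\ref{c2}) we also require $\mu\omega\ne0$.

The passage from matrices to scalars uses evaluation on triangular matrices, a standard device in the theory of noncommutative functions \cite{KV}. Let $u_{-1},u_0$ be generic upper triangular matrices. Denote by $e_i$ the pair of their $i$-th diagonal entries and put $\Gamma=[u_{-1},u_0]$.

\begin{proposition}\label{p:corner}
Let an admissible expression $\Phi$ vanish for $N=1$, but not for all $N$. Then there are $k\ge1$ and a rational function $\varphi\ne0$ such that, on upper triangular matrices of any size, $\Phi_{ij}=0$ for $j-i<k$ and
\[
 \Phi_{i,i+k}=\varphi(x,e_i,\dots,e_{i+k})\,\Gamma_{i,i+1}\cdots\Gamma_{i+k-1,i+k}.
\]
\end{proposition}
\begin{proof}
Expand $\Phi$ in a noncommutative power series at a generic scalar point. Strictly upper triangular increments isolate each coefficient, so $\Phi$ does not vanish on all triangular matrices. Let $k+1$ be the least size for which it does not. The entry $\Phi_{ij}$ depends only on the submatrices with indices $i,\dots,j$. So it suffices to consider the indices $0,\dots,k$, where only the corner $\Phi_{0k}$ is nonzero.

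Conjugation by a unipotent triangular matrix changes neither this corner nor $\Gamma_{i,i+1}$. Hence we may take $u_0$ diagonal. Then $\Phi_{0k}$ is a sum, over increasing paths from $0$ to $k$, of products of the entries of $u_{-1}$ along the path, with coefficients rational in $x$ and the $e_i$. Suppose that a path skips an index $i$, and set the off-diagonal entries of the $i$-th row and column to zero. The matrices split into direct sums of smaller triangular ones, on which $\Phi=0$. So the coefficient of this path vanishes. Only the path $0,1,\dots,k$ remains, and its factors are proportional to the $\Gamma_{i,i+1}$.
\end{proof}

\begin{proposition}\label{p:class}
For generic parameters, the rational second order reductions are exactly the following.

{\rm(i)} For (\ref{c1}) and either lattice there are three: {\rm AA}, {\rm AB} and {\rm BA}, with zero matrix constant.

{\rm(ii)} For (\ref{c2}) and VL$^1$ there are four: (\ref{old}) with either sign, and (\ref{new1}) with either parity.

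{\rm(iii)} For (\ref{c2}) and VL$^2$ there are three: the two images of (\ref{old}) under (\ref{g}), and (\ref{new2}).
\end{proposition}
\begin{proof}
Fix a reduction. Suppose that two admissible expressions $\Phi,\Psi$ vanish for $N=1$, are not identically zero, and satisfy
\begin{equation}\label{semi}
 \Phi_x=\alpha\Phi-\Phi\alpha',\qquad \Psi_x=\beta\Psi-\Psi\beta'
\end{equation}
with admissible $\alpha,\alpha',\beta,\beta'$. We call $\alpha$ and $\beta$ the cofactors. Let $k$ and $l$ be the integers attached to $\Phi$ and $\Psi$ by Proposition \ref{p:corner}. The reduced flow preserves upper triangular matrices of size $kl+1$, and each $e_i$ obeys the scalar system. In the ratio
\[
 J=(\Phi^l)_{0,kl}\big/(\Psi^k)_{0,kl}
\]
the entries of $\Gamma$ cancel. So $J$ is a nonzero rational function of $e_0$ over the differential field $K=\mathbb C(x,e_1,\dots,e_{kl})$. Since $(\Phi_{i,i+k})_x=(\alpha(e_i)-\alpha'(e_{i+k}))\Phi_{i,i+k}$, and similarly for $\Psi$, we obtain
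\[
 J_x/J\in\alpha(e_0)-\beta(e_0)+K .
\]

Assume that for $N=1$ the difference $\alpha-\beta$ is a polynomial of positive degree in $P,Q$, up to the logarithmic derivative of a rational function. Absorb this function into $J$. Then $J_x/J\in K[P,Q]$, so every irreducible factor of the numerator or denominator of $J$ divides its own derivative. Condition (J) gives $J\in K$, a contradiction. Hence, under this assumption on the cofactors, one of $\Phi,\Psi$ must vanish.

For (\ref{c1}), apply this to
\[
 a,\quad F_0,\quad F_{-1},\quad H_0,\qquad\text{with the cofactors}\qquad 0,\quad u_0,\quad u_{-1},\quad u_0+u_{-1},
\]
see (\ref{FHx}). For VL$^1$ we have $a=0$. For VL$^2$ we have $F_0=0$ by Proposition \ref{p:transfer}, which defines $a$. In this case we conjugate all four expressions by $g_0$, and the differences of the cofactors do not change. In both cases at most one of the four is nonzero. This leaves three possibilities. Each determines $u_{-2}$ and $u_1$, and they are those of Proposition \ref{p:dP1}. They are distinct, because $F_0+F_{-1}-H_0-a=[u_0,u_{-1}]\ne0$.

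For (\ref{c2}), take $n=0$ and consider
\[
 A(0)-\theta_0,\qquad D(0)-\theta_{-1},\qquad G_\pm=\bigl(-\lambda B+w_\pm(D-\vartheta_\pm)\bigr)\big|_{\lambda=2\mu},
\]
where $w_\pm=(\vartheta_\pm-A(2\mu))C(2\mu)^{-1}$. By (\ref{Vx}), these satisfy equations of the form (\ref{semi}) with the cofactors $u_0$, $u_{-1}$ and $2\mu+u_0-w_\pm$. For the quasi-determinants $G_\pm$ this was noted in \cite{A21}. For $N=1$, formulas (\ref{V2}) and the equation for $C_x$ give
\[
 w_+=2\mu Q,\qquad 2\mu+u_0-w_-=u_{-1}+2\mu Q-P_x/P,\qquad x(u_0-u_{-1})=2PQ-P-\sigma-\omega-\tfrac12 .
\]
So all six differences of the cofactors satisfy our assumption, and at least three of the four expressions vanish.

Each of the four triples determines $V_0$, and hence the reduction, in terms of $u_{-1},u_0$. Indeed, if $A(0)$ and $D(0)$ are scalar, then $G_\pm=0$ is (\ref{h1}) and determines $B$. If $G_+=G_-=0$, then $X(2\mu)=0$, because $w_+-w_-$ is invertible. In this case $X_{21}(2\mu)=0$ expresses either of $A(0),D(0)$ through the other, and $X_{11}(2\mu)=0$ determines $B$. These relations are satisfied by the two reductions with $\zeta=0$, and so coincide with them.

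If all four expressions vanished, then $0=X_{21}(2\mu)=[C(2\mu),A(2\mu)]$ would give $[u_{-1},u_0]=0$. Hence the four reductions are distinct, which proves (ii). For VL$^2$, Proposition \ref{p:transfer} allows us to choose the constant in $s_n$ so that $A(0)=\theta_0$ identically. Three possibilities remain, which proves (iii).
\end{proof}

Up to the shift of $n$ and the sign of $\omega$, each lattice therefore has exactly two analogs of dP$_1$ and two of dP$_{34}$ in this class. One of each pair is the equation from \cite{A21}.

\end{document}
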